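\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Topt}{T_{\mathrm{opt}}}

\title{A Simple Constant-Factor Approximation for\\ Minimum Plane Bichromatic Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ red and blue points in the plane, a \emph{minimum plane bichromatic spanning tree} (MinPBST) connects them by noncrossing red--blue segments of least total length. Finding one is NP-hard. Akitaya, Biniaz, Demaine, Kleist, Stock, and T\'oth (2024) gave a randomized $O(\log n)$-approximation algorithm that takes $O(n\log^2 n)$ time, and a deterministic version that takes $O(n^3\log^2 n)$ time.

We give a simpler proof of their theorem, which also strengthens it: a deterministic algorithm achieves the factor $50$ in $O(n\log^2 n)$ time. The guarantee holds even against the shortest bichromatic spanning tree with crossings allowed. This answers two of their questions. The only geometric tool needed for the planarity and the length of the tree is the triangle inequality.
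\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, each red or blue, with both colors present. A spanning tree of $S$ with straight-line edges is \emph{bichromatic} if each edge joins points of different colors. It is \emph{plane} if no two edges \emph{cross}, that is, have a common interior point. Its \emph{weight} is the sum of its edge lengths. A \emph{minimum bichromatic spanning tree} (MinBST) can be found in $O(n\log n)$ time~\cite{Biniaz2018}, but it need not be plane. If we insist on planarity, we arrive at the \emph{minimum plane bichromatic spanning tree} (MinPBST) problem, which is NP-hard~\cite{Borgelt2009}. This paper gives a short proof that planarity costs only a constant factor.

\subsection{Related work}

Borgelt et al.~\cite{Borgelt2009} approximated the MinPBST within a factor of $O(\sqrt n)$. The best factor we are aware of is due to Akitaya et al.~\cite[Theorem~1]{Akitaya2025}. For points in general position, their randomized algorithm has expected ratio $O(\log n)$ and takes $O(n\log^2 n)$ time; derandomizing it multiplies the time by $O(n^2)$. It merges trees along a randomly shifted quadtree, in three cases that depend on the colors in the merged cells. The proof uses a cone construction for plane trees, a visibility lemma of Hurtado et al.~\cite{Hurtado2008}, and a data structure of Hershberger and Suri~\cite{Hershberger1992}. A second probabilistic analysis is needed for the derandomization.

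Following~\cite{Akitaya2025}, write $\rho_n$ for the supremum, over $n$-point sets in general position, of the weight of a MinPBST divided by that of a MinBST. Grantson et al.~\cite{Grantson2005} proved $\rho_n\ge 3/2$ for $n\ge4$, and Akitaya et al.\ proved $\rho_n=O(\log n)$. The latter ask whether $\rho_n$ is bounded, and whether the MinPBST has a constant-factor approximation. For the bottleneck objective, a constant factor was obtained by Abu-Affash et al.~\cite{AbuAffash2021}.

\subsection{Dual variables}

Our algorithm is assembled from known ideas. It gives each point a \emph{height}. These heights are the dual variables of the assignment problem, and shifting them until a new edge becomes tight is the basic move of the Hungarian method~\cite{Kuhn1955}. Vaidya~\cite{Vaidya1989} implemented that move with weighted Voronoi diagrams. Tight edges do not cross, by the classical uncrossing argument for Euclidean matchings. Noncrossing spanning trees derived from Euclidean assignments also appear in recent work of Caracciolo et al.~\cite{Caracciolo2026}.

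We merge components in rounds, as in Bor\r{u}vka's algorithm~\cite{Boruvka1926}. To perform a round quickly, we adapt to weighted points an argument of Aggarwal et al.~\cite{Aggarwal1992} and Biniaz et al.~\cite{Biniaz2018}. What we add is a schedule of shifts under which the heights stay close together, so that the tight edges stay short.

\subsection{Our contributions}

In Section~\ref{sec:approx} we prove the theorem of Akitaya et al.\ with a deterministic algorithm and with a constant in place of $O(\log n)$. The same argument gives $\rho_n\le 48$. The proof needs no quadtree, visibility lemma, or randomization, and the algorithm never tests for crossings. Planarity and the weight bound both come from one inequality (Lemma~\ref{lem:tight}). The only outside results we use are weighted Voronoi diagrams and point location, and these serve only the running time. Section~\ref{sec:conclusion} lists some remaining questions.

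\section{Approximation Algorithm for MinPBST}
\label{sec:approx}

As in~\cite{Akitaya2025}, we assume \emph{general position}: no three points of $S$ are collinear. Running times refer to the real RAM with square roots. Fix a MinBST $\Topt$ of $S$ and let $\OPT$ be its weight. A MinPBST weighs at least $\OPT$, so the next theorem implies both the randomized and the derandomized statement of~\cite[Theorem~1]{Akitaya2025}.

\begin{theorem}
\label{thm:main}
For any $n$ red and blue points in general position, with both colors present, a plane bichromatic spanning tree of weight at most $50\cdot\OPT$ can be computed deterministically in $O(n\log^2 n)$ time.
\end{theorem}

\subsection{Preliminaries for the algorithm}

The letters $r,r'$ always denote red points, and $b,b'$ blue points. Give each point $p\in S$ a real \emph{height} $h(p)$, and define the \emph{slack} of a pair $(r,b)$ by
\[
s(r,b)=|rb|-h(r)+h(b).
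\]
The heights are \emph{feasible} if all slacks are nonnegative. A pair is \emph{tight} if its slack is zero, that is, if its length equals the height difference $h(r)-h(b)$.

\begin{lemma}
\label{lem:tight}
Suppose that the heights are feasible, and let $(r,b)$ and $(r',b')$ be tight pairs with four distinct endpoints. Then the segments $rb$ and $r'b'$ do not cross. Moreover, $s(r,b')\le 2|xx'|$ for all points $x$ on $rb$ and $x'$ on $r'b'$.
\end{lemma}

\begin{proof}
By the triangle inequality,
\[
|rb'|\le |rx|+|xx'|+|x'b'|
\qquad\text{and}\qquad
|r'b|\le |r'x'|+|x'x|+|xb|.
\]
Using tightness and then the sum of these inequalities, we get
\[
s(r,b')+s(r',b)=|rb'|+|r'b|-|rb|-|r'b'|\le 2|xx'|.
\]
Since $s(r',b)\ge0$, the second claim follows. If the segments cross, let $x=x'$ be the crossing point. The bound on $|rb'|$ is then strict, because $b'$ is not on the line through $r$, $x$, and $b$. Hence $s(r,b')+s(r',b)<0$, contrary to feasibility.
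\end{proof}

In general position, edges with a common endpoint cannot cross either. So under feasible heights, every spanning tree of tight pairs is plane and bichromatic. It remains to find a light one.

\subsection{The algorithm}

Pick any point of $S$, and scale $S$ so that the farthest point from it is at distance $1$. Then $\OPT\ge1$, and all distances are at most $2$. Let $d(p)$ be the distance from $p$ to a nearest point of the other color.

We maintain heights and a spanning forest $F$ of $S$. Initially all heights are $0$ and $F$ has no edges. Until $F$ is connected, we perform rounds $i=0,1,2,\dots$. Round $i$ uses the threshold
\[
\delta_i=\frac{1}{10n}\left(\frac65\right)^{i}
\]
and has two steps.

\begin{itemize}
\item[(1)] \emph{Attach isolated points.} Raise each isolated red point $r$ with $d(r)\le\delta_i$ until some pair $(r,b)$ is tight, and add one such pair to $F$. Then lower each blue point $b$ that is still isolated and has $d(b)\le\delta_i$ until some pair $(r,b)$ is tight, and add one such pair to $F$.

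\item[(2)] \emph{Merge components.} For each component $K$ of $F$, let $\sigma(K)$ be the least slack of a pair $(r,b)$ with $r\in K$ and $b\notin K$, and let $e_K$ be a pair that attains it. (If there is no such pair, then $\sigma(K)=\infty$.) Call $K$ \emph{active} if $\sigma(K)\le2\delta_i$. In that case, draw an arrow from $K$ to the component that contains the blue end of $e_K$. Select at least a third of the active components so that no arrow joins two selected ones. For each selected $K$, raise all points of $K$ by $\sigma(K)$ and add $e_K$ to $F$.
\end{itemize}

The selection in Step~(2) can be made in linear time. At most one arrow leaves each node, so each connected piece of the arrow graph has at most one cycle. Set aside one node of each cycle and bipartition the remaining forest. Of the three resulting independent sets, take the one with the most active components, and select those components.

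\begin{lemma}
\label{lem:invariant}
After each step, the heights are feasible and $F$ is a forest of tight pairs. Every edge added in round $i$ has length at most $4(\delta_0+\dots+\delta_i)$.
\end{lemma}

\begin{proof}
The first claim holds initially. Step~(1) preserves it, because it moves only isolated points, stops before a slack becomes negative, and gives each moved point one edge. In Step~(2), slacks within a component do not change. A slack $s(r,b)$ can drop only if $r$ is in a selected component $K$ and $b\notin K$, and then it drops by at most $\sigma(K)\le s(r,b)$. Each added edge $e_K$ becomes tight, since its blue end does not move. No cycle arises, since $e_K$ is the only new edge incident to $K$.

For the second claim, consider the \emph{spread} $\max h-\min h$, which is initially $0$. In Step~(1) of round $i$, a red point $r$ rises to height $\min_b\,(h(b)+|rb|)$. This exceeds the previous maximum by at most $d(r)\le\delta_i$. Symmetrically, the blue points lower the minimum by at most $\delta_i$. Step~(2) raises points by at most $2\delta_i$. So round $i$ adds at most $4\delta_i$ to the spread. The length of a tight pair is at most the spread.
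\end{proof}

\subsection{Weight analysis}

Let $a_i+1$ be the number of components of $F$ at the start of round $i$, with $a_i=0$ once the algorithm has stopped. Let $m_i$ be the number of edges of $\Topt$ that are longer than $\delta_i$.

\begin{lemma}
\label{lem:progress}
$a_{i+1}\le \frac23\,a_i+\frac13\,m_i$ for every $i\ge0$.
\end{lemma}

\begin{proof}
We may assume $a_i>0$. At the start of Step~(2) of round $i$, the forest $F$ has $a+1$ components, where $a\le a_i$. Suppose that an edge $uv$ of $\Topt$ with $|uv|\le\delta_i$ leaves a component $K$, say $u\in K$ and $v\notin K$. Since $d(u),d(v)\le\delta_i$, Step~(1) has left neither point isolated. So $u$ is an end of an edge $(r,b)$ of $K$, and $v$ is an end of an edge $(r',b')$ of another component. By Lemma~\ref{lem:tight},
\[
\sigma(K)\le s(r,b')\le2|uv|\le2\delta_i,
\]
and so $K$ is active.

Deleting the edges longer than $\delta_i$ splits $\Topt$ into $m_i+1$ subtrees. By the above, an inactive component contains all vertices of each subtree that it meets. Hence at most $m_i+1$ components are inactive, and at least $a-m_i$ are active. Step~(2) therefore adds at least $(a-m_i)/3$ edges, and $a_{i+1}\le a-(a-m_i)/3\le\frac23a_i+\frac13m_i$.
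\end{proof}

After $O(\log n)$ rounds we have $\delta_i\ge2$, and thus $m_i=0$. From then on $a_{i+1}\le\frac23a_i$. So the algorithm stops after $O(\log n)$ rounds in total. By Lemmas~\ref{lem:tight} and~\ref{lem:invariant}, its output $T$ is a plane bichromatic spanning tree.

Exactly $a_i$ edges of $T$ are added in round $i$ or later. By Lemma~\ref{lem:invariant}, the weight of $T$ therefore satisfies
\[
|T|\le 4X,\qquad\text{where } X=\sum_{i\ge0}\delta_ia_i<\infty.
\]
For each edge $e$ of $\Topt$, the thresholds smaller than $|e|$ sum to at most $|e|\sum_{j\ge0}(5/6)^j=6|e|$. Hence $\sum_i\delta_im_i\le6\cdot\OPT$, and Lemma~\ref{lem:progress} gives
\[
X=\delta_0a_0+\frac65\sum_{i\ge0}\delta_ia_{i+1}
\le\delta_0n+\frac45X+\frac25\sum_{i\ge0}\delta_im_i
\le\delta_0n+\frac45X+\frac{12}{5}\,\OPT.
\]
Thus $X\le5\delta_0n+12\cdot\OPT$, and
\[
|T|\le20\,\delta_0n+48\cdot\OPT=2+48\cdot\OPT\le50\cdot\OPT.
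\]
The bound $20\,\delta_0n+48\cdot\OPT$ holds for any initial threshold $\delta_0>0$. Letting $\delta_0$ tend to $0$ shows that $\rho_n\le48$.

\subsection{Running time}

Inspecting all pairs in every round takes $O(n^2\log n)$ time in total, which is already below the deterministic bound of~\cite{Akitaya2025}. To finish the proof of Theorem~\ref{thm:main}, we perform each round in $O(n\log n)$ time.

We use the following standard facts. Given $k$ sites $p$ in the plane with real weights $w(p)$, let $f_p(x)=w(p)+|px|$. The \emph{additively weighted Voronoi diagram} subdivides the plane into closed cells with $O(k)$ edges in total. Each cell is \emph{owned} by a site $p$ that minimizes $f_p(x)$ for all $x$ in the cell; some sites may own no cell. The diagram can be built in $O(k\log k)$ time~\cite{Fortune1987}. Within the same time it can be preprocessed so that a cell containing a query point is found in $O(\log k)$ time~\cite{Edelsbrunner1986}.

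With zero weights, two such diagrams give all values $d(p)$. If the sites are the blue points and $w=h$, then $s(r,b)=f_b(r)-h(r)$, so one query finds a pair of least slack at a red point. Red sites with $w=-h$ do the same for a blue point. This handles Step~(1). In Step~(2), a query must ignore the sites of its own component.

\begin{lemma}
\label{lem:time}
All pairs $e_K$ in Step~(2) can be found in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
For each component $K$ and each red $r\in K$, it suffices to find a blue $b\notin K$ that minimizes $f_b(r)$, where $w=h$. Build the diagram of all blue points, locate each $p\in S$ in it, and let $o(p)$ be the owner of the cell found. If $o(r)\notin K$, then $o(r)$ is the answer for $r$.

For the other red points, let $N_K$ be the set of blue points $b\notin K$ such that $o(b)\in K$, or such that the cell of $b$ shares an edge with a cell owned by a point of $K$. These sets have total size $O(n)$ and can be read off the diagram. We claim that if $o(r)\in K$, then for every blue $b\notin K$ some $b'\in N_K$ has $f_{b'}(r)\le f_b(r)$.

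If $o(b)\in K$, take $b'=b$. Otherwise the segment $br$ starts in a cell with owner outside $K$ and ends in a cell with owner in $K$. So it contains a point $z$ of a closed Voronoi edge that separates cells of these two kinds. Of these two cells, the one not owned by a point of $K$ has its owner $b'$ in $N_K$, and
\[
f_{b'}(r)\le f_{b'}(z)+|zr|\le f_b(z)+|zr|=f_b(r).
\]
This proves the claim. We can therefore build the diagram of each nonempty $N_K$ and locate the remaining red points of $K$ in it. This takes $O(n\log n)$ time over all $K$.
\end{proof}

The rest of a round takes linear time. There are $O(\log n)$ rounds, so the total time is $O(n\log^2n)$, and Theorem~\ref{thm:main} is proved.

\section{Conclusions and Open Problems}
\label{sec:conclusion}

The MinPBST problem has a deterministic constant-factor approximation in $O(n\log^2n)$ time, and $3/2\le\rho_n\le48$ for all $n\ge4$. We chose the algorithm for simplicity and do not expect its constant to be close to the truth. What is $\sup_n\rho_n$? Can a constant factor be reached in $O(n\log n)$ time? Our result also leaves open the question from~\cite{Akitaya2025} of whether the problem is APX-hard.

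Akitaya et al.\ observe that their $O(\log n)$-approximation extends to properly colored trees on points of more than two colors. Our definition of slack relies on having exactly two colors. Is a constant factor possible for any number of colors?

\end{document}
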